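\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title[Axial algebras for all finite simple groups]
{Axial algebras for all finite simple groups and the threshold $\al=2\bt$ in Sakuma's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The almost Monster fusion law differs from the Monster law of type $(\al,\bt)$ in one entry. We prove that, for $\al=2\bt$, every non-abelian finite simple group is the Miyamoto group of a finite-dimensional simple primitive axial algebra for this law, with a positive definite Frobenius form satisfying Norton's inequality. For $\al>2\bt$ we prove that, in the presence of such a form, products of two Miyamoto involutions have bounded order. This form of Sakuma's theorem needs neither primitivity nor any fusion rule other than the grading. The threshold $2\bt$ is sharp.
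\end{abstract}

\maketitle

\section{Introduction}

Majorana algebras~\cite{Iv} and axial algebras~\cite{HRS} axiomatise the way in which the Monster arises from the Griess algebra: special idempotents, the axes, give involutions, and these generate the Miyamoto group. The theory rests on Sakuma's theorem~\cite{S}, by which the product of two such involutions has order at most $6$ for the Monster fusion law of type $(\frac14,\frac1{32})$. Its extension to all types $(\al,\bt)$ was begun by Rehren~\cite{R}, continued in~\cite{Yabe,FMS} among other papers, and completed in~\cite{FMMT}; see~\cite{GS} for an account. In particular, the classification by Franchi, Mainardis and Shpectorov~\cite{FMS} shows that the bound $6$ holds for primitive algebras of Monster type $(2\bt,\bt)$.

Such a bound excludes most finite simple groups, for instance $PSL_2(q)$ for large $q$. This leads to two questions.
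\begin{enumerate}
\item[-] Is there a single fusion law, close to that of the Griess algebra, whose Miyamoto groups include all non-abelian finite simple groups?
\item[-] Which of the axioms force the orders to be bounded?
\end{enumerate}
The first is an instance of the problem, posed by McInroy and Shpectorov~\cite{MS}, of finding the Miyamoto groups for a given fusion law. We show that both questions are governed by the line $\al=2\bt$.

The \emph{almost Monster} law (cf.~\cite{GMMS}) is obtained from the Monster law by replacing $\al\star\al=\{1,0\}$ with $\al\star\al=\{1,0,\al\}$; see Table~\ref{law}. We call a real commutative algebra \emph{positive} if it has a positive definite Frobenius form satisfying Norton's inequality
$$(x\cdot x,y\cdot y)\geq (x\cdot y,x\cdot y).$$
These are the first two Majorana axioms.

\begin{theorem}\label{groups}
Let $\F$ be a field of characteristic other than $2$ and $\bt\in\F\setminus\{0,1,\frac12\}$. Let $G$ be a group generated by a non-empty normal set $D$ of involutions. Then there is a primitive axial algebra $A$ of almost Monster type $(2\bt,\bt)$ over $\F$, with a Frobenius form, whose Miyamoto group is $G/Z(G)$. Moreover,
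\begin{enumerate}
\item if $G$ is finite, then $\dim A<|G|$;
\item if $\F=\R$ and $0<\bt<\frac12$, then $A$ is positive and simple;
\item if, in addition to the hypotheses of {\rm(1)} and {\rm(2)}, $\bt$ is transcendental, $Z(G)=1$ and $D$ is the set of all involutions of $G$, then $\Aut(A)\cong\Aut(G)$.
\end{enumerate}
\end{theorem}

By the Feit--Thompson theorem, this applies to every non-abelian finite simple group, including the groups $E_8(q)$ and the six pariahs. The closest earlier result that we know is due to Cuypers~\cite{Cu}, who realises every group as the automorphism group of a simple axial algebra with a fixed fusion law. That law is not graded, so the group does not come from the axes. Gorshkov~\cite{Go} obtains $G/Z(G)$ as the Miyamoto group of a non-commutative algebra when all products of two distinct elements of $D$ have the same odd prime order.

For the second question we drop almost all of the fusion law. Let $0<\bt<\al\leq1$. An \emph{$(\al,\bt)$-axis} of a positive algebra is a non-zero idempotent $a$ such that
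\begin{enumerate}
\item[-] $\ad_a$ is semisimple, with eigenvalues in $\{0,\bt\}\cup[\al,1]$;
\item[-] the linear map $\tau_a$ that negates the $\bt$-eigenspace and fixes the other eigenspaces is an automorphism.
\end{enumerate}
We do not assume that $a$ is primitive, or that the algebra has finite dimension.

\begin{theorem}\label{gap}
Let $0<2\bt<\al\leq1$. There is a positive integer $N=N(\al,\bt)$ such that $(\sigma\tau_a)^N=1$ whenever $a$ is an $(\al,\bt)$-axis of a positive algebra and $\sigma$ is an isometric automorphism with $\sigma^2=1$. Moreover, $N$ can be chosen so that each of its prime divisors $p\geq5$ satisfies
$$p\leq\frac{1-2\bt}{\al-2\bt}.$$
\end{theorem}

In particular, $\sigma$ may be a second Miyamoto involution. For $(\al,\bt)=(\frac14,\frac1{32})$ the fraction equals $5$. So, for Majorana axes that need not be primitive, the order of $\tau_a\tau_b$ is bounded and involves only the primes $2,3,5$. More generally, the fraction equals $5$ exactly on the line $\bt=\frac{5\al-1}{8}$ that carries the algebras $5A$ of~\cite{R}. Our bound on the exponents of the primes in $N$ is very large, and we do not recover the value $6$ of the primitive case. On the other hand, the hypotheses cannot be relaxed in the ways described by the next result.

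\begin{theorem}\label{dihedral}
Let $\F$ be a field of characteristic other than $2$, let $1,0,\al,\bt\in\F$ be distinct, and let $n\geq3$ be odd. There is a primitive axial algebra $H_n$ of almost Monster type $(\al,\bt)$, with a Frobenius form, generated by two axes whose Miyamoto involutions have product of order $n$. It is positive if $\F=\R$ and
$$0<\bt<\tfrac12,\qquad \bt<\al<1,\qquad \al\leq3\bt,\qquad n(\al-2\bt)<1-2\bt.$$
\end{theorem}

Thus positivity is needed in Theorem~\ref{gap} and, for $2\bt<\al\leq3\bt$, every odd prime smaller than the bound given there occurs. Theorems~\ref{gap} and~\ref{dihedral} immediately give the following.

\begin{cor}
Let $0<\bt<\frac12$ and $\bt<\al<1$. The orders of products of two Miyamoto involutions in positive axial algebras of almost Monster type $(\al,\bt)$ are bounded if and only if $\al>2\bt$. This holds with or without the assumption of primitivity.
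\end{cor}

Section~\ref{basics} fixes the notation. In Section~\ref{algebra} we attach an algebra to an arbitrary group, and Section~\ref{proofA} contains the proof of Theorem~\ref{groups}. Theorems~\ref{gap} and~\ref{dihedral} are proved in Sections~\ref{above} and~\ref{examples}. No computer calculation and no classification theorem is used.

\section{Basics}\label{basics}

Let $V$ be a commutative algebra over a field $\F$ of characteristic other than $2$. Its product is always written $x\cdot y$. For an idempotent $a$, let $V_\lm$ be the $\lm$-eigenspace of $\ad_a\colon x\mapsto a\cdot x$. A non-zero idempotent $a$ is an \emph{axis of almost Monster type} $(\al,\bt)$ if $V=V_1\oplus V_0\oplus V_\al\oplus V_\bt$ and $V_\lm\cdot V_{\lm'}\subseteq\sum_{\kappa\in\lm\star\lm'}V_\kappa$, with $\star$ as in Table~\ref{law}. It is \emph{primitive} if $V_1=\F a$. A (primitive) axial algebra is an algebra with a generating set of (primitive) axes.

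\begin{table}[ht]
$$\begin{array}{|c||c|c|c|c|}
\hline
\star&1&0&\al&\bt\\ \hline\hline
1&1&\emptyset&\al&\bt\\ \hline
0&\emptyset&0&\al&\bt\\ \hline
\al&\al&\al&1,0,\al&\bt\\ \hline
\bt&\bt&\bt&\bt&1,0,\al\\ \hline
\end{array}$$
\caption{The almost Monster fusion law of type $(\al,\bt)$}\label{law}
\end{table}

The \emph{Miyamoto involution} $\tau_a$ negates $V_\bt$ and fixes the other eigenspaces. The involutions of the generating axes generate the \emph{Miyamoto group}. If $V$ has the above decomposition and $V_1=\F a$, then Table~\ref{law} amounts to three conditions:
\begin{equation}\label{three}
\tau_a\in\Aut(V),\qquad V_0\cdot V_0\subseteq V_0,\qquad V_0\cdot V_\al\subseteq V_\al.
\end{equation}
A \emph{Frobenius form} is a non-zero symmetric bilinear form with $(x\cdot y,z)=(x,y\cdot z)$. Distinct eigenspaces of $\ad_a$ are orthogonal for it, so $\tau_a$ is an isometry. Throughout the paper we set
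$$\mu:=1-2\bt.$$

The first lemma is the invariance property that underlies all work on the $2$-generated case (see~\cite{S} and~\cite[Section~2]{FMS}).

\begin{lemma}\label{invariant}
Let $a$ be an idempotent such that $\ad_a$ is semisimple and $\tau_a$ is an automorphism, and let $\rho$ be an automorphism inverted by $\tau_a$. Set $a_i:=\rho^ia$ and $s_j:=a\cdot a_j-\bt(a+a_j)$. Then
$$a_i\cdot a_j=\bt(a_i+a_j)+\rho^is_{j-i},\qquad s_0=\mu a,\qquad s_{-j}=s_j=\rho^js_j.$$
\end{lemma}
\begin{proof}
The first two equations are clear. Since $\tau_aa_j=a_{-j}$, we have $a_j-a_{-j}\in V_\bt$, which gives $s_j=s_{-j}$. Commutativity gives $\rho^js_{-j}=s_j$.
\end{proof}

The second is due to Castillo-Ramirez~\cite{CR}.

\begin{lemma}\label{zero}
Let $a$ be an idempotent of a positive algebra and let $a\cdot y=0$. Then $(a\cdot x,y\cdot y)=0$ for all $x$.
\end{lemma}
\begin{proof}
The form $(x,x')\mapsto(x\cdot x',y\cdot y)-(x\cdot y,x'\cdot y)$ is positive semidefinite and vanishes at $(a,a)$. Hence $a$ lies in its radical.
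\end{proof}

\section{The algebra of a group}\label{algebra}

Let $G$ be any group. Juxtaposition denotes the product of the group algebra $\F G$. For $x=\sum x_gg$ and $y=\sum y_gg$ set
$$\tr x:=x_1,\qquad \langle x,y\rangle:=\sum_gx_gy_g,\qquad x\odot y:=\sum_gx_gy_g\,g.$$
Let
$$L(G):=\Big\{x\in\F G\ \Big|\ x_g=x_{g^{-1}}\text{ for all }g,\ \sum_gx_g=0\Big\}.$$
For $x,y\in L(G)$ we have $\langle x,y\rangle=\tr(xy)$. Given $\eta\in\F$, define two products on $L(G)$ by
$$x\circ y:=\sum_gx_gy_g(1-g)=\langle x,y\rangle1-x\odot y,\qquad
x\cdot y:=\frac\eta2(xy+yx)+\mu\,x\circ y.$$
We write $L_\eta(G)$ for $L(G)$ with the second product and the form
\begin{equation}\label{form}
(x,y):=\tr(x\cdot y)=(\eta+\mu)\langle x,y\rangle-\mu\tr x\tr y.
\end{equation}
Theorem~\ref{groups} uses $\eta=\bt$. Another value is needed in Section~\ref{examples}.

\begin{lemma}\label{frob}
In $L_\eta(G)$ we have $(x\cdot y,z)=(x,y\cdot z)$.
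\end{lemma}
\begin{proof}
The function $\tr(xyz)$ is invariant under cyclic permutations of $x,y,z\in L(G)$. Applying $g\mapsto g^{-1}$ shows that it is also invariant under reversal, so it is symmetric. By~(\ref{form}),
$$(x\cdot y,z)=(\eta+\mu)\Big(\eta\tr(xyz)-\mu\sum_gx_gy_gz_g\Big)+\mu^2\tr x\tr y\tr z,$$
which is symmetric too.
\end{proof}

\begin{lemma}\label{norton}
Let $x,y\in L_\eta(G)$, $c:=xy-yx$ and $m_{g,h}:=x_gy_h-x_hy_g$. Then
\begin{multline*}
(x\cdot x,y\cdot y)-(x\cdot y,x\cdot y)\\
=\eta(\eta+\mu)\Big(\frac\eta4\langle c,c\rangle+\frac\mu6\sum_{ghk=1}(m_{g,h}+m_{h,k}+m_{k,g})^2\Big).
\end{multline*}
In particular, $L_\eta(G)$ is positive if $\F=\R$, $\eta\geq0$ and $\mu>0$.
\end{lemma}
\begin{proof}
For symmetric bilinear maps $P,Q\colon L(G)\times L(G)\to\F G$ set
$$[P,Q]:=\tfrac12\langle P(x,x),Q(y,y)\rangle+\tfrac12\langle P(y,y),Q(x,x)\rangle-\langle P(x,y),Q(x,y)\rangle.$$
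Let $J,K,S,T$ send $(u,v)$ to $\frac12(uv+vu)$, $u\odot v$, $\langle u,v\rangle1$ and $(\tr u\tr v)1$, respectively. Then $[K,K]=[T,T]=0$. Put $M:=\eta J-\mu K$. The product of $L_\eta(G)$ is $M+\mu S$, and the component of $M$ along $1$ is $\eta S-\mu T$. By~(\ref{form}), the left hand side of the identity equals
\begin{align*}
&(\eta+\mu)\big([M,M]+2\mu[\eta S-\mu T,S]+\mu^2[S,S]\big)\\
&\qquad-\mu\big[(\eta+\mu)S-\mu T,(\eta+\mu)S-\mu T\big]\\
&=(\eta+\mu)\big([M,M]+\eta\mu[S,S]\big)\\
&=\eta(\eta+\mu)\big(\eta[J,J]+\mu([S,S]-2[J,K])\big).
\end{align*}
Now $[J,J]=\frac12\tr(xxyy-xyxy)=\frac14\langle c,c\rangle$ and $[S,S]=\frac12\sum_{g,h}m_{g,h}^2$. Also
$$2[J,K]=\sum_{ghk=1}\big(x_gx_hy_k^2+y_gy_hx_k^2-(x_gy_h+y_gx_h)x_ky_k\big)=-\sum_{ghk=1}m_{h,k}m_{k,g}.$$
The condition $ghk=1$ is invariant under cyclic permutations, so
$$[S,S]-2[J,K]=\frac16\sum_{ghk=1}(m_{g,h}+m_{h,k}+m_{k,g})^2.$$
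This proves the identity. The last claim follows, since $(x,x)=\eta\langle x,x\rangle+\mu\sum_{g\neq1}x_g^2$.
\end{proof}

\begin{proposition}\label{axes}
Let $\bt\notin\{0,1,\frac12\}$ and let $t\in G$ be an involution. Then $a_t:=1-t$ is a primitive axis of almost Monster type $(2\bt,\bt)$ in $L_\bt(G)$, and its Miyamoto involution is conjugation by $t$. Moreover, $(a_t,a_t)=1$ and $(a_t,a_u)=\bt$ for every involution $u\neq t$.
\end{proposition}
\begin{proof}
The values of the form follow from~(\ref{form}). Put $a:=a_t$ and $V:=L_\bt(G)$. For $x\in V$,
$$a\cdot x=\bt x-\frac\bt2(tx+xt)-\mu x_ta.$$
In particular $a\cdot a=a$. The idempotents $\frac12(1\pm t)$ of $\F G$ give a decomposition $V=L_+\oplus L_-\oplus L'$, where
$$L_\pm:=\{x\in V\mid tx=xt=\pm x\},\qquad L':=\{x\in V\mid txt=-x\}.$$
We have $x_t=\pm\tr x$ on $L_\pm$ and $x_t=0$ on $L'$. As $a\in L_-$ and $\tr a=1$, it follows that $\ad_a$ is semisimple, with
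\begin{align*}
V_1&=\F a,& V_0&=\{x+\mu(\tr x)a\mid x\in L_+\},\\
V_\bt&=L',& V_{2\bt}&=\{y\in L_-\mid\tr y=0\}.
\end{align*}
Hence $\tau_a$ is conjugation by $t$, which is an automorphism of $V$.

We check the other two conditions in~(\ref{three}). If $x\in L_+$ and $y\in L_\pm$, then
$$t(x\odot y)=(x\odot y)t=\pm\,x\odot y.$$
Let $x\in L_+$ and $y\in V_{2\bt}$. Then $xy=yx=0$, so $x\cdot y=-\mu\,x\odot y\in L_-$, and this element has trace $-\mu\tr x\tr y=0$. Since also $a\cdot y\in V_{2\bt}$, we get $V_0\cdot V_{2\bt}\subseteq V_{2\bt}$.

Let $x,y\in L_+$. Since $1-\frac12a=\frac12(1+t)$, we have $x\cdot y-\frac\mu2\langle x,y\rangle a\in L_+$. Thus $L_+\oplus\F a=V_0\oplus\F a$ is a subalgebra. For $u,v\in V_0$, the coefficient of $a$ in $u\cdot v$ is $(u\cdot v,a)=(u,v\cdot a)=0$. Hence $V_0\cdot V_0\subseteq V_0$.
\end{proof}

\begin{remark}
For finite $G$, the algebra $L_\bt(G)$ is the subalgebra of the Matsuo algebra $M_\bt(\mathrm{Sym}(G))$ fixed by the regular action of $G$, and $a_t$ is a sum of $|G|/2$ orthogonal axes. The construction was suggested by the double axes of~\cite{DM}, and by the matrix model for the Matsuo algebra of a symmetric group in~\cite{DR}. The point is that a transposition fails to commute with at most two members of a set of disjoint transpositions. So the eigenvalues $3\bt,4\bt,\dots$ do not appear, however long the sum is.
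\end{remark}

\section{Proof of Theorem~\ref{groups}}\label{proofA}

Part (3) needs the following lemma.

\begin{lemma}\label{idem}
Let $G$ be finite, $\F=\mathbb C$ and $\bt$ transcendental. Then every idempotent of trace $1$ in $L_\bt(G)$ equals $a_t$ for some involution $t$.
\end{lemma}
\begin{proof}
The set of $\bt\in\mathbb C$ for which the conclusion fails is constructible over $\mathbb Q$. So it is either cofinite or a finite set of algebraic numbers. Suppose that it is cofinite. Take $\bt_n\to0$ and idempotents $x_n\in L_{\bt_n}(G)$ of trace $1$, none of the form $a_t$. The products of the algebras $L_{\bt_n}(G)$ tend to $\circ$, which is pointwise multiplication in the coordinates $-x_g$, $g\neq1$.

The sequence $(x_n)$ is bounded. Otherwise, normalising and passing to a limit, we would find $x\neq0$ with $x\circ x=0$. So we may assume that $x_n\to x$, where $x\circ x=x$ and $\tr x=1$. The coordinates of $x$ lie in $\{0,1\}$ and have sum $1$. Since $x_g=x_{g^{-1}}$, we get $x=a_t$ for an involution $t$. In $L_{\bt_n}(G)$ we have $x_n-a_t=(x_n+a_t)\cdot(x_n-a_t)$. Normalising $x_n-a_t$ and passing to a limit gives $w\neq0$ with $w=2a_t\circ w$. This is impossible, as $w\mapsto a_t\circ w$ has only the eigenvalues $0$ and $1$.
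\end{proof}

\begin{proof}[Proof of Theorem~\ref{groups}]
Let $A$ be the subalgebra of $L_\bt(G)$ generated by $\{a_t\mid t\in D\}$. By Lemma~\ref{frob} and Proposition~\ref{axes}, it is a primitive axial algebra of almost Monster type $(2\bt,\bt)$ with a Frobenius form. Its Miyamoto group is the image of $G$ acting by conjugation. The kernel of this action is $C_G(D)=Z(G)$. Claim (1) is clear.

(2) Positivity follows from Lemma~\ref{norton}. Let $I$ be a non-zero ideal of $A$. Then $I^\perp$ is a proper ideal, so $(x,a_t)\neq0$ for some $x\in I$ and $t\in D$. The projection $x\mapsto(x,a_t)a_t$ is a polynomial in $\ad_{a_t}$, whence $a_t\in I$. Since $(a_t,a_u)\neq0$, the same argument gives $a_u\in I$ for all $u\in D$. So $I=A$.

(3) Let $\theta\in\Aut(A)$ and write $(\theta x,\theta y)=(Tx,y)$. The operator $T$ is self-adjoint and commutes with every $\ad_x$. Its eigenspaces are therefore ideals, and $T$ is a scalar by (2). Choose $e\in A$ with $(e,x)=\tr x$ for all $x\in A$. Then $(e\cdot x,y)=\tr(x\cdot y)=(x,y)$, so $e$ is the identity of $A$. Thus $\theta e=e$, which gives $T=1$.

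Hence $\theta a_t$ is an idempotent of trace $(\theta a_t,\theta a_t)=1$. By Lemma~\ref{idem}, $\theta$ permutes the axes $a_t$, $t\in D$. So it normalises the Miyamoto group $G$, and we obtain a homomorphism $\Aut(A)\to\Aut(G)$. This is injective, because the $a_t$ generate $A$ and have distinct Miyamoto involutions. It is surjective, because $\Aut(G)$ acts on $L_\bt(G)$ and preserves $D$.
\end{proof}

\section{The case $\al>2\bt$}\label{above}

In this section $0<2\bt<\al\leq1$, $V$ is a positive algebra, and $a,\sigma$ are as in Theorem~\ref{gap}. We put $\rho:=\sigma\tau_a$ and use the notation of Lemma~\ref{invariant}. The idea is to apply Norton's inequality to an average of the axes $a_i$ and a suitable $0$-eigenvector of $\ad_a$.

Let $H$ be the Hilbert completion of $V$, with norm $|\ |$, and let $C$ be the closed convex hull of the $a_i$ in $H$. Let $W$ be the space of those $z\in H$ for which there is a bounded operator $L_z$ on $H$ with
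$$(L_zu,v)=(z,u\cdot v)\qquad\text{for all }u,v\in V.$$
Each $L_z$ is self-adjoint. The sets $W_c:=\{z\in W\mid\|L_z\|\leq c\}$ are closed and convex. On each of them, $z\mapsto L_z$ is continuous for the weak operator topology, and so commutes with taking averages.

\begin{lemma}\label{complete}
The product extends to a continuous map $C\times C\to W_1$. For $x,x'\in C$ we have $0\leq L_x\leq1$ and $L_xx'=x\cdot x'$. If $y\in\ker L_a$ and $\varphi(z):=(L_zy,y)$, then, for all $x\in C$,
\begin{equation}\label{phi}
\varphi(a)=\varphi(a\cdot x)=0,\qquad |L_xy|^2\leq\varphi(x\cdot x).
\end{equation}
\end{lemma}
\begin{proof}
Let $C_0$ be the convex hull of the $a_i$. The eigenvalues of $\ad_{a_i}$ lie in $[0,1]$, so $0\leq L_x\leq1$ on $C_0$, and hence on $C$. Thus the product is Lipschitz on $C_0\times C_0$ and extends to $C\times C$, with $L_xx'=x\cdot x'$.

For $u\in V$, the form $(x,x')\mapsto(x\cdot x',u\cdot u)$ is positive semidefinite by Norton's inequality. Its value at $(a_i,a_i)$ is at most $|u|^2$. By the Cauchy--Schwarz inequality, $x\cdot x'\in W_1$ for $x,x'\in C_0$, and hence for $x,x'\in C$.

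For $x\in C_0$ and $y\in V_0$, the relations~(\ref{phi}) are Lemma~\ref{zero} and Norton's inequality. They extend to $x\in C$ by continuity and the weak lower semicontinuity of the norm. They then extend to the closure of $V_0$, which is $\ker L_a$.
\end{proof}

The gap in the spectrum is used only through the next lemma.

\begin{lemma}\label{key}
Let $\Pi$ be an orthogonal projection of $H$ and $b$ a unit vector with
$$\tau_ab=b,\qquad \Pi b=0,\qquad L_ab-\bt b\in\Pi H.$$
Then the projection $b_0$ of $b$ on $\ker L_a$ is non-zero. Put $y:=b_0/|b_0|^2$ and $v:=\Pi y$.
\begin{enumerate}
\item We have $|y|^2\leq2$, $|v|\leq1$ and $(L_av,v)\geq\bt$.
\item Let $L$ be a bounded self-adjoint operator, $\gamma>0$ and $\ep\geq0$. If
$$Lb=\gamma b,\qquad |Ly|^2\leq\gamma(Ly,y)+\ep^2,\qquad (Ly,v)\geq(L_av,v)-\ep,$$
then $\displaystyle\bt\leq\frac{\gamma\bt}{\al-\bt}+2\ep$.
\end{enumerate}
\end{lemma}
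\begin{proof}
Since $b$ is orthogonal to $\Pi H$ and to $V_\bt$, we have
$$\bt=(L_ab,b)\geq\al(1-|b_0|^2).$$
So $|b_0|^2\geq(\al-\bt)/\al$. Therefore $y=b+z$, where $z\perp b$ and
$$|z|^2=\frac1{|b_0|^2}-1\leq\frac{\bt}{\al-\bt}<1.$$
Also $v=\Pi z$, so $|v|\leq|z|$. The vector $w:=z-v$ is orthogonal to $b$ and to $\Pi H$, hence to $L_ab$. From $L_ay=0$ and $v=y-(b+w)$ we get
$$(L_av,v)=(L_a(b+w),b+w)=\bt+(L_aw,w)\geq\bt.$$
This proves (1).

For (2), put $u:=Lz$, so that $Ly=\gamma b+u$ and $u\perp b$. The second hypothesis becomes $|u|^2\leq\gamma(u,z)+\ep^2$, which implies $|u|\leq\gamma|z|+\ep$. Then
$$\bt-\ep\leq(Ly,v)=(u,v)\leq|u||z|\leq\gamma|z|^2+\ep,$$
and the claim follows.
\end{proof}

Whenever Lemma~\ref{key} is applied, $\varphi$ denotes the functional of Lemma~\ref{complete} for this vector $y$. Let $K$ be the closure of the space of vectors of $H$ that are fixed by some $\rho^k$, $k\geq1$.

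\begin{lemma}\label{periodic}
We have $a\in K$, and $K$ is invariant under $L_x$ for all $x\in C$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection on $K$. It commutes with $\rho$ and $\tau_a$. Put $Q:=1-\Pi$ and $e:=\Pi a$. By the mean ergodic theorem, the projection $e_k$ of $a$ on the fixed space of $\rho^k$ is the limit of the averages of $a_0,a_k,a_{2k},\dots$. Since $e=\lim e_{k!}$, both $e_k$ and $e$ lie in $C$.

The operator $L_{e_k}$ commutes with $\rho^k$, hence with $\Pi$. It satisfies $(L_{e_k}v,v)=(L_av,v)$ whenever $\rho^kv=v$. In the limit,
\begin{equation}\label{Le}
L_e\Pi=\Pi L_e,\qquad (L_ev,v)=(L_av,v)\quad\text{for }v\in K.
\end{equation}
By Lemma~\ref{invariant}, $Q(a_i\cdot a_j)=\bt Qa_i+\bt Qa_j$ for $i\neq j$. Average this over $i\equiv r\pmod{k!}$, where the single term $i=j$ is negligible, and let $k\to\infty$. We get
$$Q(\rho^re\cdot a_j)=\bt Qa_j\qquad\text{for all }r,j\in\Z.$$
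It follows that
$$L_eQa_j=\bt Qa_j\ \text{ for all }j,\qquad QL_aQa_j=Q(a\cdot a_j-a\cdot\rho^je)=\bt Qa_j\ \text{ for }j\neq0.$$
In particular, $a\cdot e=L_e(e+Qa)=e\cdot e+\bt(a-e)$.

Suppose that $Qa\neq0$. Then $Qa_1+Qa_{-1}\neq0$, since otherwise $\rho^4$ would fix $Qa$. Normalise this vector to get $b$. By the above, $b$ and $\Pi$ satisfy the hypotheses of Lemma~\ref{key}, and $L_eb=\bt b$. By~(\ref{phi}), $|L_ey|^2\leq\varphi(e\cdot e)=\bt\varphi(e)$. By~(\ref{Le}), $(L_ey,v)=(L_av,v)$. So Lemma~\ref{key}(2) applies with $L=L_e$, $\gamma=\bt$ and $\ep=0$. It gives $\al\leq2\bt$, a contradiction.

Hence $a=e\in K$. By~(\ref{Le}), $K$ is invariant under $L_a$, so under every $L_{a_i}$ and every $L_x$, $x\in C$.
\end{proof}

The action of $\langle\rho\rangle$ on $K$ extends to a continuous orthogonal action $i\mapsto\rho^i$ of the profinite group $\widehat\Z=\prod_p\Z_p$, where $\Z_p$ denotes the $p$-adic integers. Define $a_i\in C$ and $s_i\in K$ for $i\in\widehat\Z$ by the same formulas as before. By continuity, Lemma~\ref{invariant} remains true, and $L_{a_i}=\rho^iL_a\rho^{-i}$ on $K$. The stabiliser of $a$ is a closed subgroup of $\widehat\Z$, so it has the form
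$$\prod_pp^{k_p}\Z_p,\qquad 0\leq k_p\leq\infty,$$
where $p^\infty\Z_p:=0$.

Fix a prime $p$. In what follows all indices of $a_i$, $s_i$ and $\rho^i$, including $1$, are taken in the factor $\Z_p$. Let $\Gamma_r:=p^r\Z_p$, with Haar measure of total mass $1$. Let $\Pi_r$ be the projection on the $\Gamma_r$-fixed vectors of $K$, and put $f_r:=\Pi_ra=\int_{\Gamma_r}a_i\,di\in C$. We shall use three facts.
\begin{enumerate}[(a)]
\item The vector $s_j$ is fixed by $j\Z_p$, since its stabiliser is closed and contains $j$.
\item If $v=\Pi_rv$, then $L_{f_r}v=\int_{\Gamma_r}\rho^iL_a\rho^{-i}v\,di=\Pi_rL_av$.
\item If $j-i\in(j+i)\Z_p$ and $a_{j-i}\neq a$, then $a_i+a_{-i}-a_j-a_{-j}\neq0$.
\end{enumerate}
To see (c), put $c:=(\rho^{j-i}-1)a\neq0$. The vector in question is $-\rho^{-j}(\rho^{j+i}-1)c$. If it were zero, $c$ would be fixed by $\rho^{j+i}$, hence by $\rho^{j-i}$. But $c$ is orthogonal to the fixed space of $\rho^{j-i}$.

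\begin{lemma}\label{exponent}
There is an integer $k$, depending only on $\al$ and $\bt$, with $k_p<k$ for all $p$.
\end{lemma}
\begin{proof}
Choose $0<\ep<1$ with $\bt>\frac{\bt^2}{\al-\bt}+2\ep$, and an integer $m\geq7/\ep^2$. Put $k:=2m^3+1$ and suppose that $k_p\geq k$. Let $n:=1+p^{k-1}$ and
$$B:=a_1+a_{-1}-a_n-a_{-n}.$$
By (c), $B\neq0$; put $b:=B/|B|$. Let $1\leq r\leq k-1$. Since $n\equiv1\pmod{p^r}$, we have $\Pi_rB=0$. By (a), $L_aB-\bt B=2(s_1-s_n)$ is fixed by $\Z_p$. So Lemma~\ref{key} applies to $b$ and each $\Pi_r$, with the same vector $y$. Put $v_r:=\Pi_ry$.

If $j$ is a unit, so is $j-i$ for $i\in\Gamma_r$. By Lemma~\ref{invariant} and (a),
$$f_r\cdot a_j=\bt a_j+\bt f_r+\int_{\Gamma_r}s_{j-i}\,di.$$
The last two terms depend only on $j$ modulo $p^r$. Hence
\begin{equation}\label{eigen}
L_{f_r}b=\bt b.
\end{equation}

Next let $r\leq r'$. We have $a\cdot f_r=\bt(a+f_r)+\int_{\Gamma_r}s_j\,dj$ and $f_{r'}\cdot f_r=\Pi_{r'}(a\cdot f_r)$. Therefore
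$$f_{r'}\cdot f_r=a\cdot f_r+\bt(f_{r'}-a)+\int_{\Gamma_r}(\Pi_{r'}s_j-s_j)\,dj.$$
By (a), the integrand vanishes outside $\Gamma_{r'+1}$, which has measure at most $2^{r-r'-1}$ in $\Gamma_r$. By Lemma~\ref{complete} and $|y|^2\leq2$,
$$\varphi(\rho^is_j)\leq\varphi(a_i\cdot a_{i+j})\leq2,\qquad-\varphi(s_j)=\bt\varphi(a_j)\leq2.$$
Using~(\ref{phi}), we obtain
\begin{equation}\label{cross}
\varphi(f_{r'}\cdot f_r)\leq\bt\varphi(f_{r'})+2^{1+r-r'}.
\end{equation}

The $2m^3$ points $(\varphi(f_r),|v_r|^2)$ lie in $[0,2]\times[0,1]$, which is a union of $2m^2$ squares of side $1/m$. So there is a set $I$ of $m$ indices whose points lie in one square. Put
$$x:=\frac1m\sum_{r\in I}f_r,\qquad\Pi:=\Pi_{\min I},\qquad v:=\Pi y.$$
By~(\ref{eigen}), $L_xb=\bt b$. By~(\ref{phi}) and~(\ref{cross}),
$$|L_xy|^2\leq\varphi(x\cdot x)\leq\bt\Big(\varphi(x)+\frac1m\Big)+\frac6m\leq\bt(L_xy,y)+\ep^2.$$
For $r\in I$ we have $\Pi H\subseteq\Pi_rH$, so $|v_r-v|^2=|v_r|^2-|v|^2\leq\ep^2$. By (b),
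$$(L_{f_r}y,v)=(v_r,L_av)\geq(L_av,v)-\ep,$$
and the same bound holds for $L_x$. Now Lemma~\ref{key}(2), with $L=L_x$ and $\gamma=\bt$, contradicts the choice of $\ep$.
\end{proof}

\begin{lemma}\label{prime}
If $p\geq5$ and $k_p\geq1$, then $p(\al-2\bt)\leq1-2\bt$.
\end{lemma}
\begin{proof}
By Lemma~\ref{exponent}, $r:=k_p-1$ is finite. Put $q:=p^r$. The $\Gamma_r$-orbit of $a$ consists of the $p$ vectors $a_{jq}$, $0\leq j<p$, and $f:=f_r$ is their average. By Lemma~\ref{invariant} and (a),
$$f\cdot a_{jq}=\gamma a_{jq}+c,\quad\text{where}\quad\gamma:=\bt+\frac\mu p,\quad c:=\bt f+\frac1p\sum_{i=1}^{p-1}s_{iq}.$$
Averaging over $j$ gives $f\cdot f=\gamma f+c$. Taking $j=0$ gives $\varphi(c)=0$ for every functional $\varphi$ as in Lemma~\ref{complete}.

By (c), $B:=a_q+a_{-q}-a_{2q}-a_{-2q}$ is non-zero. Also $\Pi_rB=0$, and $L_aB-\bt B=2(s_q-s_{2q})$ is fixed by $\Gamma_r$. So Lemma~\ref{key} applies to $b:=B/|B|$ and $\Pi_r$. We have $L_fb=\gamma b$ and $|L_fy|^2\leq\varphi(f\cdot f)=\gamma\varphi(f)$. By (b), $(L_fy,v)=(L_av,v)$. Lemma~\ref{key}(2) with $\ep=0$ gives $\al-\bt\leq\gamma$, which is the claim.
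\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Let $k$ be as in Lemma~\ref{exponent}. Let $N_0$ be the product of the numbers $p^k$ over all primes $p\leq\max\{3,\frac{1-2\bt}{\al-2\bt}\}$. By Lemmas~\ref{exponent} and~\ref{prime}, the $N_0$-th power of $\rho$ fixes $a$. So it commutes with $\tau_a$. It is also inverted by $\tau_a$, and hence we may take $N=2N_0$.
\end{proof}

\section{The $2$-generated examples}\label{examples}

In this section we prove Theorem~\ref{dihedral}. The multiplication below is modelled on those of the Highwater algebra~\cite{HW,Yabe} and of the algebras $5A$ of~\cite{R}. Set
$$d:=\frac{\al-\bt}2,\qquad\eta:=3\bt-\al=2\bt-2d,\qquad\nu:=\frac{\bt\mu}{1-\al},\qquad\lm:=2\bt-\nu.$$
Let $Z=\langle g\rangle$ be cyclic of odd order $n$, and let $E:=L_\eta(Z)$. This algebra is spanned by the elements $e_j:=2-g^j-g^{-j}$. Let $U$ be the free $\F Z$-module on one generator $a$, with basis $a_i:=g^ia$, $i\in\Z/n\Z$. Extend the product of $E$ to a commutative product on $H_n:=U\oplus E$ by
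$$a_i\cdot a_j:=\bt(a_i+a_j)-de_{i-j}+\mu\delta_{ij}a_i,\qquad a_i\cdot x:=2dx+\bt\,xa_i\quad(x\in E).$$
Here $\delta_{ij}$ is the Kronecker symbol, and $xa_i$ refers to the module structure. Each $a_i$ is an idempotent. The maps that send $a_i$ to $a_{c\pm i}$, for a fixed $c$ and sign, and fix $E$ pointwise are automorphisms.

\begin{lemma}\label{Haxes}
Each $a_i$ is a primitive axis of almost Monster type $(\al,\bt)$. The axes $a_0,a_1$ generate $H_n$, and $\tau_{a_0}\tau_{a_1}$ has order $n$.
\end{lemma}
\begin{proof}
For $x,y\in E$, the definitions give
\begin{align*}
a\cdot xa&=\bt\,xa+2dx+\mu(\tr x)a,\\
xa\cdot ya&=2d\,xy-\mu(x\circ y)a+\mu\tr(xy)a,\\
xa\cdot y&=\bt(xy)a.
\end{align*}
By the first equation,
$$u(x):=xa-x-\mu(\tr x)a\quad\text{and}\quad v(x):=\bt\,xa+2dx-\nu(\tr x)a$$
lie in the $0$- and the $\al$-eigenspace of $\ad_a$, respectively. Also $a_j-a_{-j}$ lies in the $\bt$-eigenspace. Since $\bt+2d=\al\neq0$, these vectors and $a$ span $H_n$. So $a$ is primitive, and $\tau_a$ is the automorphism $a_i\mapsto a_{-i}$.

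Put $z:=2\bt\,xy+\mu\,x\circ y$ and $z':=(\al-2\bt)xy-\mu\,x\circ y$. The other two equations give
\begin{align*}
(xa-x)\cdot(ya-y)&=-(za-z)+\mu\tr(xy)a,\\
(xa-x)\cdot(\bt\,ya+2dy)&=\bt\,z'a+2dz'+\bt\mu\tr(xy)a.
\end{align*}
Since $\tr z=\tr(xy)-\mu\tr x\tr y$ and $\tr z'=(\al-1)\tr(xy)+\mu\tr x\tr y$, these become
$$u(x)\cdot u(y)=-u(z),\qquad u(x)\cdot v(y)=v\big(z'-\al\mu(\tr x)y\big).$$
Thus~(\ref{three}) holds for $a$, and by symmetry for each $a_i$.

The map $\tau_{a_0}\tau_{a_1}$ shifts indices by $\pm2$, so it has order $n$. The subalgebra generated by $a_0,a_1$ is invariant under it. Hence this subalgebra contains all $a_i$, and then all $e_j$.
\end{proof}

Define a linear function $\ell$ on $H_n$ by $\ell(a_i):=1$ and $\ell(x):=\frac\nu{2d}\tr x$ for $x\in E$. From now on put $(w,w'):=\ell(w\cdot w')$. On $E$ this is $\frac\nu{2d}$ times the form~(\ref{form}). Moreover,
\begin{equation}\label{Hform}
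(a_i,a_j)=\lm+(1-\lm)\delta_{ij},\qquad(a_i,x)=\nu\tr x,\qquad1-\lm=\frac{\mu(1-\al+\bt)}{1-\al}.
\end{equation}

\begin{lemma}\label{Hfrob}
This form is a Frobenius form on $H_n$.
\end{lemma}
\begin{proof}
The function $\ell$ vanishes on the $\al$- and $\bt$-eigenspaces of $\ad_{a_i}$. By Table~\ref{law}, distinct eigenspaces are therefore orthogonal, so $\ad_{a_i}$ is self-adjoint. This shows that $(w\cdot w',w'')$ is symmetric when two of its arguments are axes $a_i,a_j$. For $x,y\in E$, both $(a_i\cdot x,y)$ and $(a_i,x\cdot y)$ equal $2d(x,y)$. For three arguments in $E$, apply Lemma~\ref{frob}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dihedral}]
By Lemmas~\ref{Haxes} and~\ref{Hfrob}, only positivity remains. Under the stated inequalities, $d,\mu,\nu,1-\lm$ are positive and $\eta\geq0$. So $E$ is positive by Lemma~\ref{norton}.

Let $U_0\subseteq U$ consist of the vectors with coefficient sum $0$, and $E_0\subseteq E$ of those with trace $0$. Put $f:=\frac1n\sum_ia_i$ and $\omega:=1-\frac1n\sum_ig^i$. Then $H_n$ is the orthogonal sum of $U_0$, $E_0$ and $\R f+\R\omega$. The form is positive definite on $U_0$ by~(\ref{Hform}), and on $E_0$. Further,
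$$(f,f)=\lm+\frac{1-\lm}n,\quad(f,\omega)=\frac{\nu(n-1)}n,\quad(\omega,\omega)=\frac{\nu(n-1)(\eta n+\mu)}{2dn^2}>0.$$
The Gram determinant of $f,\omega$ is
$$\frac{\nu(n-1)(1-\lm)}{2d\mu n^3}\,(2\bt n+\mu)\big(\mu-n(\al-2\bt)\big)>0.$$
So the form is positive definite on $H_n$.

For Norton's inequality we use, as in~\cite{Fox}, the symmetric bilinear form on $\Lambda^2H_n$ given by
$$R(w\wedge w',z\wedge z'):=(w\cdot z,w'\cdot z')-(w\cdot z',w'\cdot z)=(z,[\ad_w,\ad_{w'}]z').$$
We must show that $R(w\wedge w',w\wedge w')\geq0$. By the fusion law, $\ad_{u(x)}$ commutes with $\ad_a$. Hence $a\wedge x\equiv a\wedge xa$ modulo the radical of $R$, and likewise for every $a_i$. Thus, if $x,y$ are the components of $w,w'$ in $E$, then
$$w\wedge w'\equiv\xi+x\wedge y\qquad\text{for some }\xi\in\Lambda^2U.$$
There is an isometric automorphism that swaps $a_i,a_j$ and fixes $E$ pointwise, so $R(a_i\wedge a_j,x\wedge y)=0$. As $E$ is positive, it suffices to prove $R(\xi,\xi)\geq0$.

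From the definition of the product,
\begin{align*}
[\ad_{a_i},\ad_{a_j}]a_k={}&\bt(2\bt-\al)(a_i-a_j)+\bt d(a_{k+i-j}-a_{k+j-i})\\
&+d(\al-2\bt)(e_{i-k}-e_{j-k})\\
&+\bt\mu(\delta_{ik}a_i-\delta_{jk}a_j)+\mu(\delta_{jk}-\delta_{ik})\,a_i\cdot a_j.
\end{align*}
Let $i\neq j$ and $l\neq k$. Take the inner product with $a_l$, using~(\ref{Hform}) and the identity
$$2d\nu(\al-2\bt)-\bt\mu\lm+\mu(2\bt\lm-2d\nu)=\bt(2\bt-\al)(1-\lm).$$
This gives
\begin{align*}
\frac{R(a_i\wedge a_j,a_l\wedge a_k)}{\bt(1-\lm)}={}&\mu(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl})+(2\bt-\al)(\delta_{il}-\delta_{jl}+\delta_{jk}-\delta_{ik})\\
&+d(\delta_{j-i,k-l}-\delta_{j-i,l-k}).
\end{align*}
Give $\Lambda^2U$ and $\R Z$ the Euclidean norms for which the $a_i\wedge a_j$, $0\leq i<j<n$, and the $g^i$ are orthonormal. Define linear maps by $\partial(a_i\wedge a_j):=g^j-g^i$ and $\pi(a_i\wedge a_j):=g^{j-i}-g^{i-j}$. The last formula says that
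$$R(\xi,\xi)=\bt(1-\lm)\Big(\mu\|\xi\|^2+(2\bt-\al)\|\partial\xi\|^2+\frac d2\|\pi\xi\|^2\Big).$$
The operator $\partial\partial^*$ is the Laplacian of the complete graph on $n$ vertices, so $\|\partial\xi\|^2\leq n\|\xi\|^2$. Since $\mu>0$ and $n(\al-2\bt)<\mu$, we conclude that $R(\xi,\xi)\geq0$.
\end{proof}

\end{document}
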